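\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[utf8]{inputenc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Leb}{\mathrm L}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\title{Almost sure convergence of the Gaussian likelihood for arbitrary stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The exact Gaussian likelihood is routinely used for time series and random fields that are neither Gaussian nor linear. Its almost sure limit has so far been obtained from regularity of the spectral density or from the structure of the data. We show that neither is needed. For every strictly stationary square integrable field on $\Z^d$ whose spectrum is dominated by that of the model, the normalized likelihood converges almost surely as soon as the model satisfies Szeg\H o's condition. We deduce that the Gaussian maximum likelihood estimator is strongly consistent under ergodicity alone, in models with poles, zeros and discontinuities. Applied to a random sinusoid, the same result extends the M\'at\'e--Nevai--Totik theorem on Christoffel functions to the torus and the cube of any dimension. The proof tracks the Toeplitz matrices across dyadic scales by corrections whose total cost is bounded by an entropy.
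\end{abstract}

\medskip
\noindent{\it Keywords:} Gaussian likelihood; ergodic random fields; Toeplitz matrices; Christoffel functions

\noindent{\it MSC:} 62M15; 62F12; 60G60; 42C05

\section{Introduction}\label{sec:intro}
The \emph{Gaussian contrast} of a sample $X_A=(X_t)_{t\in A}$, indexed by a finite set $A\subset\Z^d$, is
\begin{equation}\label{eq:contrast}
\ln\det T_A(\nu)+Q_A^\nu(X),\qquad Q_A^\nu(X)=X_A^*\,T_A(\nu)^{-1}X_A\;.
\end{equation}
Here $\nu$ is a finite positive measure on $\T^d=(\R/2\pi\Z)^d$ and
\[
T_A(\nu)=\Big(\int\rme^{\rmi(s-t)\cdot\lambda}\,\nu(\rmd\lambda)\Big)_{s,t\in A}\;.
\]
For real data, \eqref{eq:contrast} is, up to an additive constant, minus twice the log-likelihood of the centered Gaussian model with spectral measure $\nu$. We write $\Leb$ for the uniform probability on $\T^d$, and $T_A(g)$, $Q_A^g$ when $\nu=g\Leb$. Our standing assumptions are the following.
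\begin{enumerate}[label=(A-\arabic*),series=hyp]
\item\label{A:X} The real or complex field $X=(X_t)_{t\in\Z^d}$ is strictly stationary and square integrable. Its spectral measure $\mu$ is defined by $\E[X_t\overline X_0]=\int\rme^{\rmi t\cdot\lambda}\mu(\rmd\lambda)$.
\item\label{A:nu} We have $\nu=f\Leb+\nu_s$, with $\nu_s$ singular and $\int\ln f\,\rmd\Leb>-\infty$ (Szeg\H o's condition).
\item\label{A:sets} The observation sets are $A_n=nB\cap\Z^d$, where $B\subset\R^d$ is bounded, has positive volume, and has a boundary of volume zero.
\end{enumerate}
The determinant in~\eqref{eq:contrast} is described by Szeg\H o's limit theorem. The quadratic form is more delicate. When $\mu=\nu$ its mean is $|A|$, and for Gaussian data it is a chi-square variable. For other data no moment beyond the mean need exist, and $T_A(\nu)^{-1}$ is not a Toeplitz matrix, so the ergodic theorem does not apply to it.

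Hannan \cite{Han} showed that ergodicity suffices for the strong consistency of Gaussian estimators of time series under continuity assumptions on the model densities. His method reduces the contrast to finitely many empirical covariances by uniform approximation. It was carried over to the Whittle contrast of long memory models, see \cite[Theorem~8.2.1]{GKS} and \cite[Theorem~2]{DRR}. ARMA models are treated in \cite{Pot}. The exact likelihood of models with a power law singularity is studied in \cite{Dah,LRR} for Gaussian data, and smooth models for lattice fields in \cite{Guy}. In another direction, Barron \cite{Bar} proved that the normalized log-likelihood of an ergodic process converges almost surely when the model is a Markov chain of finite order. For general stationary models this is false \cite{Shi}.

The goal of this paper is to decide whether a Gaussian model needs any regularity in the frequency variable for~\eqref{eq:contrast} to obey a law of large numbers. The question contains a classical problem of approximation theory. Let $e_\lambda=(\rme^{\rmi t\cdot\lambda})_t$. Then
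\begin{equation}\label{eq:K}
K_A(\lambda):=Q_A^\nu(e_\lambda)
\end{equation}
is the reciprocal of the Christoffel function of $\nu$, and a sinusoid with random phase and frequency is stationary. For $d=1$, the almost everywhere limit of $K_{A_n}/|A_n|$ under~\ref{A:nu} is the theorem of M\'at\'e, Nevai and Totik \cite{MNT}, later localized by Totik \cite{Tot}. Its proof uses the outer function of $f$, which has no counterpart on the polydisc. The pointwise results in several variables that we know of, such as those of Xu \cite{Xu} and of Kro\'o and Lubinsky \cite{KL}, require special weights or continuity at the point considered. To our knowledge the almost everywhere statement under Szeg\H o's condition was open for $d\geq2$.

We show that no regularity is needed, in any dimension and for any law of the data. This settles both questions.

The paper is organized as follows. Section~\ref{sec:main} states the limit theorem and its consequences for the periodogram and for likelihood estimation. Section~\ref{sec:ex} gives examples of models and the results on Christoffel functions. In Section~\ref{sec:tool} we introduce a matrix approximation scheme, which is the main tool and may be useful elsewhere. The proofs are gathered in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists what remains open.

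\section{Main results}\label{sec:main}
\subsection{Results on the quadratic form}
Under~\ref{A:nu}, choose a Borel set $E$ with $\Leb(E)=1$ and $\nu_s(E)=0$, on which $0<f<\infty$. Put $w=1/f$ on $E$ and $w=0$ elsewhere, so that $w\nu=\Leb$. Let $\mathcal I$ be the invariant $\sigma$-field of $X$, and let $\mu_{\mathcal I}$ be the random measure defined by
\[
\E[X_t\overline X_0\mid\mathcal I]=\int\rme^{\rmi t\cdot\lambda}\,\mu_{\mathcal I}(\rmd\lambda),\qquad t\in\Z^d\;.
\]
For an ergodic field, $\mu_{\mathcal I}=\mu$.

\begin{theo}\label{theo:main}
Assume \ref{A:X}--\ref{A:sets}, and $\mu\leq\kappa\nu$ for some constant $\kappa$. Then
\[
\lim_{n\to\infty}\frac{Q_{A_n}^\nu(X)}{|A_n|}=\int w\,\rmd\mu_{\mathcal I}\qquad\text{a.s. and in }L^1.
\]
In particular, for an ergodic field the limit is $1$ if $\mu=\nu$, and it is $\int f^*/f\,\rmd\Leb$ if $\mu=f^*\Leb$.
\end{theo}

The proof is in Section~\ref{sec:pfmain}. For $\nu=\Leb$ the statement is the ergodic theorem for $|X_t|^2$.

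\subsection{Integrals of the periodogram}
Let $I_n(\lambda)=|A_n|^{-1}\big|\sum_{t\in A_n}X_t\rme^{-\rmi t\cdot\lambda}\big|^2$. The usual argument gives the limit of $\int gI_n\,\rmd\Leb$ when $g$ is bounded and continuous outside a null set. Measurability is enough.

\begin{cor}\label{cor:per}
Assume \ref{A:X} and \ref{A:sets}, with $X$ ergodic and $\mu=f^*\Leb$. For every bounded Borel function $g$, we have $\int gI_n\,\rmd\Leb\to\int gf^*\,\rmd\Leb$ a.s.
\end{cor}

\subsection{Parametric likelihood estimation}
We now fit a family of spectral densities $cf_\theta$, with $c>0$ and $\theta\in\Theta$.
\begin{enumerate}[resume*=hyp]
\item\label{A:model} The set $\Theta$ is a compact metric space, $f_\theta\geq0$, and $\sup_\theta\int f_\theta\,\rmd\Leb<\infty$. The function $\ell(\theta)=\int\ln f_\theta\,\rmd\Leb$ is finite and lower semicontinuous.
\item\label{A:env} For each $\theta$ there is a closed set $N_\theta$ with $\Leb(N_\theta)=0$ such that the following holds. For every compact $K\subset\T^d\setminus N_\theta$ and every $\epsilon>0$, there are a neighborhood $U$ of $\theta$ and a function $g\geq0$ with $\int g\,\rmd\Leb\leq\epsilon$ such that
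\[
f_{\theta'}\leq f_\theta+g\quad\text{a.e. on }K,\quad\text{for all }\theta'\in U.
\]
\end{enumerate}
These conditions only concern the dependence on $\theta$. The set $N_\theta$ allows poles at unknown frequencies. Minimizing~\eqref{eq:contrast} over $c$ leads to the reduced contrast
\[
\Lambda_n(\theta)=\ln\frac{Q_{A_n}^{f_\theta}(X)}{|A_n|}+\frac{\ln\det T_{A_n}(f_\theta)}{|A_n|}\;.
\]
When $\mu=f^*\Leb$, we also set $\Lambda(\theta)=\ln\int f^*/f_\theta\,\rmd\Leb+\ell(\theta)$, which may be $+\infty$.

\begin{theo}\label{theo:mle}
Assume \ref{A:X} and \ref{A:sets}--\ref{A:env}, with $X$ ergodic and $\mu=f^*\Leb\neq0$. Suppose that $\Lambda$ has a unique minimizer $\theta^*$ and that $f^*\leq\kappa f_{\theta^*}$ for some $\kappa$. Let $\hat\theta_n\in\Theta$ satisfy $\Lambda_n(\hat\theta_n)\leq\inf_\Theta\Lambda_n+o(1)$ a.s. Then, a.s.,
\[
\hat\theta_n\to\theta^*\qquad\text{and}\qquad\hat c_n:=\frac{Q_{A_n}^{f_{\hat\theta_n}}(X)}{|A_n|}\to c^*:=\int\frac{f^*}{f_{\theta^*}}\,\rmd\Leb\;.
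\]
\end{theo}

\begin{Rem}
Suppose that $f^*=c^*f_{\theta^*}$ and that no other $f_\theta$ is proportional to $f_{\theta^*}$. Jensen's inequality then shows that $\theta^*$ is the unique minimizer of $\Lambda$, so both conditions on $\theta^*$ hold.
\end{Rem}

The proof, in Section~\ref{sec:pfmle}, is Wald's covering argument \cite{Wal} with local envelopes of the densities, as in the treatment of the Whittle contrast in \cite{DRR}. Theorem~\ref{theo:main} takes the place of the continuity of the envelopes.

\section{Examples}\label{sec:ex}
\subsection{Models with poles, zeros or rough densities}
Assumption~\ref{A:env} holds whenever $(\theta',\lambda)\mapsto f_{\theta'}(\lambda)$ is finite and continuous at every point $(\theta,\lambda)$ with $\lambda\notin N_\theta$. This covers ARFIMA and Gegenbauer densities with positive or negative memory, including unknown pole locations. It also covers non-invertible moving averages, and densities with a zero of infinite order such as $\exp(-|\lambda|^{-\theta})$ on $[-\pi,\pi]^d$, $0<\theta<d$.

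No continuity in $\lambda$ is required. Let $u_1,\dots,u_m$ be any non-negative integrable functions such that $\ln\sum_ju_j$ is integrable. The variance component model $f_\theta=\sum_j\theta_ju_j$, with $\Theta$ compact in $(0,\infty)^m$, satisfies~\ref{A:model} and~\ref{A:env} with $N_\theta=\emptyset$.

\subsection{Random sinusoids and Christoffel functions}
For $a\in\C^A$ put $P_a(\lambda)=\sum_{t\in A}\overline a_t\rme^{\rmi t\cdot\lambda}$. We will often use the identities
\begin{equation}\label{eq:var}
a^*T_A(\nu)a=\int|P_a|^2\,\rmd\nu,\qquad Q_A^\nu(x)=\sup_{a\neq0}\frac{|a^*x_A|^2}{a^*T_A(\nu)a}\;.
\end{equation}
They show that $Q_A^\nu$ increases with $A$, and that $K_A(\lambda)$ in~\eqref{eq:K} is the supremum of $|P(\lambda)|^2/\int|P|^2\rmd\nu$ over trigonometric polynomials with frequencies in $A$.

\begin{cor}\label{cor:torus}
Under \ref{A:nu} and \ref{A:sets}, $K_{A_n}(\lambda)/|A_n|$ tends to $1/f(\lambda)$ for $\Leb$-a.e.\ $\lambda$, and to $0$ for $\nu_s$-a.e.\ $\lambda$.
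\end{cor}

For algebraic polynomials, let $m_0$ be the product of the arcsine laws on $[-1,1]^d$.

\begin{cor}\label{cor:cube}
Let $m$ be a finite positive measure on $[-1,1]^d$ whose absolutely continuous part is $v\,m_0$, with $\int\ln v\,\rmd m_0>-\infty$. Let $\mathcal K_n(x)$ be the supremum of $|P(x)|^2/\int|P|^2\rmd m$ over nonzero polynomials of total degree at most $n$. Then
\[
\lim_{n\to\infty}\binom{n+d}{d}^{-1}\mathcal K_n(x)=\frac1{v(x)}\qquad\text{for a.e. }x\in[-1,1]^d.
\]
\end{cor}

Both corollaries are proved in Section~\ref{sec:pfcor}.

\section{Tracking Toeplitz matrices across scales}\label{sec:tool}
Doubling the side of a cube changes its Toeplitz matrix, relative to the block diagonal one, by an amount that is square summable over the scales but in general not summable. We therefore correct an approximating matrix only in the directions where its accumulated error has become large. This is a matrix version of the stopping times that count the jumps of a martingale, in the spirit of Cuculescu's construction \cite{Cuc}.

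Fix $\rho>1$. Put $\psi(y)=y-1-\ln y$ for $y>0$, and
\[
c_\rho=\sup\big\{|y-1|/\psi(y):\ y\notin[\rho^{-1},\rho]\big\}<\infty\;.
\]
For positive definite $N\times N$ matrices $S$ and $T$, let
\[
D(T|S)=\tr(S^{-1}T)-N-\ln\det(S^{-1}T)\geq0\;.
\]
This is the sum of $\psi$ over the eigenvalues of $S^{-1}T$.

\begin{Def}
The \emph{update of $S$ towards $T$} is $S'=S^{1/2}\phi(S^{-1/2}TS^{-1/2})S^{1/2}$, where $\phi(y)=1$ on $[\rho^{-1},\rho]$ and $\phi(y)=y$ elsewhere.
\end{Def}

\begin{lem}\label{lem:update}
We have $\rho^{-1}S'\leq T\leq\rho S'$ and $D(T|S')\leq D(T|S)$. For any random vector $x$ with $\E[xx^*]\leq\kappa T$,
\[
\E\big|x^*S'^{-1}x-x^*S^{-1}x\big|\leq\kappa c_\rho\,\big(D(T|S)-D(T|S')\big)\;.
\]
\end{lem}
\begin{proof}
Let $(v_i)$ be an orthonormal eigenbasis of $S^{-1/2}TS^{-1/2}$, with eigenvalues $y_i$, and let $J=\{i:y_i\notin[\rho^{-1},\rho]\}$. The eigenvalues of $S'^{-1}T$ are $1$ for $i\in J$ and $y_i$ otherwise. This gives the first assertion and $D(T|S)-D(T|S')=\sum_{i\in J}\psi(y_i)$. Moreover
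\[
x^*S'^{-1}x-x^*S^{-1}x=\sum_{i\in J}(y_i^{-1}-1)\,|v_i^*S^{-1/2}x|^2,
\]
and $\E|v_i^*S^{-1/2}x|^2\leq\kappa y_i$. The expectation is thus at most $\kappa\sum_{i\in J}|1-y_i|$.
\end{proof}

The total cost of the updates is controlled by the following classical bound.

\begin{lem}\label{lem:szego}
Under \ref{A:nu}, $T_A(\nu)$ is positive definite and $\ln\det T_A(\nu)\geq|A|\int\ln f\,\rmd\Leb$.
\end{lem}
\begin{proof}
Let $(a_i)$ be an orthonormal eigenbasis of $T_A(\nu)$, with eigenvalues $y_i$. Each $|P_{a_i}|^2\Leb$ is a probability, so \eqref{eq:var} and Jensen's inequality give $\ln y_i\geq\int|P_{a_i}|^2\ln f\,\rmd\Leb$. Sum over $i$ and use $\sum_i|P_{a_i}|^2=|A|$.
\end{proof}

Call any translate of $\{0,\dots,2^k-1\}^d$ a \emph{$k$-cube}. Let $T_k$ be the matrix $T_C(\nu)$ of a $k$-cube $C$, and $h_k=2^{-kd}\ln\det T_k$. Recall Fischer's inequality: the determinant of a positive definite matrix is at most the product of those of its diagonal blocks. With Lemma~\ref{lem:szego}, it shows that $h_k$ decreases to a finite limit $h_\infty$.

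Set $S_0=T_0$. For $k\geq1$, split a $k$-cube into its $2^d$ \emph{children}, which are $(k-1)$-cubes. Let $\widetilde S_k$ be the block diagonal matrix with a copy of $S_{k-1}$ on each child, and let $S_k$ be the update of $\widetilde S_k$ towards $T_k$. For a $k$-cube $C$, define
\[
Z(C)=X_C^*S_k^{-1}X_C,\qquad\Delta(C)=Z(C)-\sum_{C'\text{ child of }C}Z(C'),
\]
with $\Delta(C)=Z(C)$ when $k=0$.

\begin{prop}\label{prop:track}
Assume \ref{A:X}, \ref{A:nu} and $\mu\leq\kappa\nu$. For every $k$-cube $C$,
\begin{equation}\label{eq:ZQ}
\rho^{-1}Z(C)\leq Q_C^\nu(X)\leq\rho Z(C)\;.
\end{equation}
If $C_k$ is a $k$-cube for each $k$, then
\begin{equation}\label{eq:sum}
\sum_{k\geq0}2^{-kd}\,\E|\Delta(C_k)|\leq\kappa\big(1+c_\rho(h_0-h_\infty)\big)\;.
\end{equation}
\end{prop}
\begin{proof}
The bounds~\eqref{eq:ZQ} follow from Lemma~\ref{lem:update}. Put $\delta_k=2^{-kd}D(T_k|S_k)\geq0$, so that $\delta_0=0$. Since $\widetilde S_k$ is block diagonal and the corresponding blocks of $T_k$ all equal $T_{k-1}$, we have $\tr(\widetilde S_k^{-1}T_k)=2^d\tr(S_{k-1}^{-1}T_{k-1})$. Hence
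\[
2^{-kd}D(T_k|\widetilde S_k)=\delta_{k-1}+h_{k-1}-h_k\;.
\]
As $\E[X_CX_C^*]=T_C(\mu)\leq\kappa T_k$, Lemma~\ref{lem:update} gives, for $k\geq1$,
\[
2^{-kd}\,\E|\Delta(C_k)|\leq\kappa c_\rho\,(\delta_{k-1}-\delta_k+h_{k-1}-h_k)\;.
\]
The right-hand side telescopes, and the term $k=0$ is at most $\kappa$.
\end{proof}

Unions of boundedly many cubes need only one more update.

\begin{lem}\label{lem:union}
Under the assumptions of Proposition~\ref{prop:track}, let $V\subset\Z^d$ be finite. For each $k$ let $P_k$ be the union of the cubes $C_k+2^kv$, $v\in V$. There are random variables $R_k\geq0$ such that
\begin{equation}\label{eq:union}
\rho^{-1}\sum_{v\in V}Q^\nu_{C_k+2^kv}(X)-R_k\ \leq\ Q^\nu_{P_k}(X)\ \leq\ \rho\sum_{v\in V}Q^\nu_{C_k+2^kv}(X)+R_k\;,
\end{equation}
and $\sum_k2^{-kd}\,\E R_k$ is bounded by a constant that does not depend on the positions of the $C_k$.
\end{lem}
\begin{proof}
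Let $T=T_{P_k}(\nu)$, let $S$ be its block diagonal part with respect to the $|V|$ cubes, and let $S'$ be the update of $S$ towards $T$. By Lemma~\ref{lem:update}, \eqref{eq:union} holds with $R_k=\rho\,|X_{P_k}^*(S'^{-1}-S^{-1})X_{P_k}|$, and
\[
\E R_k\leq\rho\kappa c_\rho D(T|S)=\rho\kappa c_\rho\,\big(|V|2^{kd}h_k-\ln\det T\big)\;.
\]
Choose $j$ such that $V$ lies in a $j$-cube. Then $P_k$ and $2^{jd}-|V|$ further $k$-cubes partition a $(k+j)$-cube. Fischer's inequality gives $D(T|S)\leq2^{(k+j)d}(h_k-h_{k+j})$. Finally, $\sum_k(h_k-h_{k+j})\leq j(h_0-h_\infty)$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Convergence in the mean}
The next lemma is the Fej\'er kernel bound of \cite{MNT} combined with a count of the total mass, as in \cite{Sim}.

\begin{lem}\label{lem:mean}
Under \ref{A:nu} and \ref{A:sets}, for any positive measure $\mu\leq\kappa\nu$,
\[
|A_n|^{-1}\tr\big(T_{A_n}(\nu)^{-1}T_{A_n}(\mu)\big)\to\int w\,\rmd\mu\;.
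\]
\end{lem}
\begin{proof}
Put $k_n=K_{A_n}/|A_n|$. The left-hand side equals $\int k_n\,\rmd\mu$, and in particular $k_n\nu$ is a probability. Taking $a=e_\lambda$ in~\eqref{eq:var} gives $k_n\geq1/(F_n\star\nu)$, where $F_n(\lambda)=|A_n|^{-1}|\sum_{t\in A_n}\rme^{\rmi t\cdot\lambda}|^2$.

The probabilities $F_n\Leb$ converge weakly to $\delta_0$, because their Fourier coefficients tend to $1$. Hence $F_n\star f\to f$ in $L^1(\Leb)$. Also $F_n\star\nu_s\to0$ in $\Leb$-measure. Indeed, up to a part of arbitrarily small mass, $\nu_s$ is carried by a compact null set, and the mass of its convolution with $F_n$ outside any neighborhood of that set tends to $0$.

Therefore $\int(1-k_nf)_+\,\rmd\Leb\to0$, which means that $k_n\nu\to\Leb=w\nu$ in total variation. It remains to integrate the bounded function $\rmd\mu/\rmd\nu$.
\end{proof}

We also recover Szeg\H o's limit theorem in the form that we need.

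\begin{lem}\label{lem:det}
Under \ref{A:nu} and \ref{A:sets}, $|A_n|^{-1}\ln\det T_{A_n}(f)\to\int\ln f\,\rmd\Leb$.
\end{lem}
\begin{proof}
For $M>0$ we have
\[
\ln\det T_{A_n}(f)=\ln\det T_{A_n}(f+M)-\int_0^M\tr T_{A_n}(f+\tau)^{-1}\,\rmd\tau\;.
\]
Apply Hadamard's inequality to the first term. Apply Fatou's lemma and Lemma~\ref{lem:mean}, with $\mu=\Leb$, to the second. The upper limit of $|A_n|^{-1}\ln\det T_{A_n}(f)$ is then at most
\[
\ln\Big(M+\int f\,\rmd\Leb\Big)-\int\ln\frac{f+M}f\,\rmd\Leb\ \leq\ \ln\Big(1+M^{-1}\int f\,\rmd\Leb\Big)+\int\ln f\,\rmd\Leb\;.
\]
Let $M\to\infty$, and use Lemma~\ref{lem:szego} for the lower bound.
\end{proof}

\subsection{Almost sure convergence of the quadratic form}\label{sec:pfmain}
We use the multiparameter ergodic theorem in the following form. If $(Y_t)$ is an integrable stationary field on a system with invariant $\sigma$-field $\mathcal J$, and $H\subset\R^d$ is bounded with a boundary of volume zero, then
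\begin{equation}\label{eq:erg}
n^{-d}\sum_{t\in nH\cap\Z^d}Y_t\to\vol(H)\,\E[Y_0\mid\mathcal J]\qquad\text{a.s.}
\end{equation}
For boxes with a vertex at the origin, see \cite[Chapter~6]{Kre}. The general case follows by inclusion--exclusion and, for $Y\geq0$, by inner and outer approximation with finite unions of boxes.

As in the almost subadditive ergodic theory of \cite{Der}, the plan is to compare the quadratic form with a sum of stationary variables.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Write $Q(A)=Q_A^\nu(X)$ and fix $\rho>1$.

\medskip\noindent\textbf{Step 1: an additive approximation.}
Let $\xi$ be uniform on the $d$-th power of the group of $2$-adic integers, and independent of $X$. Let $\mathcal D_k$ be the partition of $\Z^d$ into the $k$-cubes whose lower corners are congruent to $\xi$ modulo $2^k$. These partitions are nested, and the pair formed by $X$ and $(\mathcal D_k)_{k\geq0}$ is stationary. Denote its invariant $\sigma$-field by $\mathcal J$.

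Let $C_k(t)$ be the cube of $\mathcal D_k$ that contains $t$, and set
\[
z_t=\sum_{j\geq0}2^{-jd}\Delta(C_j(t)),\qquad y_t^{(k)}=\sum_{j>k}2^{-jd}\big|\Delta(C_j(t))\big|\;.
\]
By~\eqref{eq:sum}, applied conditionally on $\xi$, both series converge absolutely a.s.\ and in $L^1$. They define stationary fields, and $y_0^{(k)}$ decreases to $0$. Put $\zeta=\E[z_0\mid\mathcal J]$.

For $C\in\mathcal D_k$, the variable $Z(C)$ is the sum of $\Delta(C')$ over all cubes $C'\subset C$ of $\mathcal D_0,\dots,\mathcal D_k$. Consequently,
\begin{equation}\label{eq:add}
\Big|Z(C)-\sum_{t\in C}z_t\Big|\leq\sum_{t\in C}y_t^{(k)}\;.
\end{equation}

\medskip\noindent\textbf{Step 2: the observation sets.}
Take integers $m\geq1$ and $b$ with $B\subset[-b,b]^d$. For $n\geq m$, define $k=k(n)$ by $2^k\leq n/m<2^{k+1}$. Let $P_n^-$ be the union of the cubes of $\mathcal D_k$ contained in $A_n$, and $P_n^+$ the union of those that meet $A_n$. By~\eqref{eq:var},
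\[
Q(P_n^-)\leq Q(A_n)\leq Q(P_n^+)\;.
\]
Each $P_n^\pm$ is of the form $C_k(0)+2^kV$, where $V$ is a subset of $\{v:|v|_\infty\leq2m(b+1)+1\}$. There are finitely many such $V$. By Lemma~\ref{lem:union}, applied conditionally on $\xi$, the corresponding remainders satisfy $2^{-kd}R_k\to0$ a.s. Combining \eqref{eq:union}, \eqref{eq:ZQ} and~\eqref{eq:add}, we get, a.s.,
\begin{equation}\label{eq:sandwich}
\rho^{-2}\sum_{t\in P_n^-}\big(z_t-y_t^{(k)}\big)-o(n^d)\ \leq\ Q(A_n)\ \leq\ \rho^2\sum_{t\in P_n^+}\big(z_t+y_t^{(k)}\big)+o(n^d)\;.
\end{equation}

The sets $P_n^\pm$ lie in $n[-b-1,b+1]^d$. For every fixed $k_0$, \eqref{eq:erg} thus yields
\[
\limsup_{n\to\infty}n^{-d}\sum_{t\in P_n^+}y_t^{(k(n))}\leq(2b+2)^d\,\E[y_0^{(k_0)}\mid\mathcal J]\;.
\]
The right-hand side tends to $0$ a.s.\ as $k_0\to\infty$, so the terms $y_t^{(k)}$ in~\eqref{eq:sandwich} are negligible.

Next, $P_n^+\setminus P_n^-\subset nH_m$, where $H_m$ is a finite union of boxes containing all points within sup-distance $1/m$ of $\partial B$. Since $\partial B$ is compact and has volume zero, we may assume that $\vol(H_m)\to0$. By~\eqref{eq:erg},
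\[
\limsup_{n\to\infty}\Big|n^{-d}\sum_{t\in P_n^\pm}z_t-\vol(B)\,\zeta\Big|\leq\vol(H_m)\,\E\big[|z_0|\bigm|\mathcal J\big]\;.
\]
Let $m\to\infty$ and use $|A_n|\sim n^d\vol(B)$. We obtain
\begin{equation}\label{eq:zeta}
\rho^{-2}\zeta\leq\liminf_{n\to\infty}\frac{Q(A_n)}{|A_n|}\leq\limsup_{n\to\infty}\frac{Q(A_n)}{|A_n|}\leq\rho^2\zeta\qquad\text{a.s.}
\end{equation}
The two middle terms do not depend on $\rho$, and $\zeta$ is finite. Letting $\rho$ decrease to $1$ along a sequence shows that $Q(A_n)/|A_n|$ converges a.s.\ to a finite limit $q$, which is a function of $X$. As $\zeta$ is invariant, \eqref{eq:zeta} also shows that $q$ and any of its shifts differ by a factor of at most $\rho^4$. Hence $q$ is a.s.\ equal to an $\mathcal I$-measurable variable.

\medskip\noindent\textbf{Step 3: the limit.}
Let $C_k=\{0,\dots,2^k-1\}^d$. By the definition of $\Delta$ and stationarity,
\[
\E\zeta=\E z_0=\lim_{k\to\infty}2^{-kd}\,\E Z(C_k)\;.
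\]
Lemma~\ref{lem:mean} gives $2^{-kd}\,\E Q(C_k)\to\int w\,\rmd\mu$. By \eqref{eq:ZQ} and~\eqref{eq:zeta}, $\E q$ is within a factor $\rho^3$ of $\int w\,\rmd\mu$. So the two are equal.

For $F\in\mathcal I$, the field $\mathbf 1_FX$ is stationary, with spectral measure $\E[\mathbf 1_F\mu_{\mathcal I}]\leq\kappa\nu$. Applying what we have proved to this field gives
\[
\E[\mathbf 1_Fq]=\E\Big[\mathbf 1_F\int w\,\rmd\mu_{\mathcal I}\Big]\;.
\]
This identifies $q$. Finally $\E Q(A_n)/|A_n|\to\E q$ by Lemma~\ref{lem:mean}, and Scheff\'e's lemma gives the convergence in $L^1$.
\end{proof}

\subsection{Periodogram and Christoffel functions}\label{sec:pfcor}
\begin{proof}[Proof of Corollary~\ref{cor:per}]
We may assume that $g$ is real and $|g|\leq1$. Then $\|T_{A_n}(g)\|\leq1$ and $\int gI_n\,\rmd\Leb=X_{A_n}^*T_{A_n}(g)X_{A_n}/|A_n|$.

Suppose first that $f^*$ is bounded. For $0<\epsilon\leq1/2$,
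\[
\big\|T_{A_n}(1+\epsilon g)^{-1}-\mathrm{Id}+\epsilon T_{A_n}(g)\big\|\leq2\epsilon^2,\qquad\big|(1+\epsilon g)^{-1}-1+\epsilon g\big|\leq2\epsilon^2\;.
\]
Theorem~\ref{theo:main}, applied with $\nu=(1+\epsilon g)\Leb$ and with $\nu=\Leb$, gives
\[
\limsup_{n\to\infty}\Big|\int g(I_n-f^*)\,\rmd\Leb\Big|\leq4\epsilon\int f^*\,\rmd\Leb\qquad\text{a.s.}
\]
Let $\epsilon\to0$.

In general write $X=X'+X''$, where $X'$ is obtained from $X$ by the linear filter with transfer function $\mathbf 1_{\{f^*\leq M\}}$. Both fields are stationary and ergodic, and the first case applies to $X'$. Replacing $X$ by $X'$ changes $\int gI_n\,\rmd\Leb$ by at most $|A_n|^{-1}\|X''_{A_n}\|(\|X_{A_n}\|+\|X'_{A_n}\|)$. By~\eqref{eq:erg} this has an a.s.\ limit, which tends to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Let $X_t=u\,\rme^{\rmi t\cdot\lambda}$, where $\lambda$ has law $\nu/\nu(\T^d)$ and $u$ is independent and uniform on the unit circle. This field is stationary, $\mu$ is proportional to $\nu$, and $\mu_{\mathcal I}=\delta_\lambda$. Theorem~\ref{theo:main} gives $K_{A_n}(\lambda)/|A_n|\to w(\lambda)$ for $\nu$-a.e.\ $\lambda$. It remains to note that $\Leb\ll\nu$ and that $w=0$ $\nu_s$-a.e.
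\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The group $G=\{-1,1\}^d$ acts on $\T^d$ by sign changes. Let $\nu$ be the $G$-invariant measure whose image under $\lambda\mapsto\cos\lambda=(\cos\lambda_j)_j$ is $m$. It satisfies~\ref{A:nu} with $f(\lambda)=v(\cos\lambda)$. Let $A_n=\{t:|t|_1\leq n\}$, so that $|A_n|\sim2^d\binom{n+d}d$.

Polynomials of total degree at most $n$ correspond to $G$-invariant trigonometric polynomials with frequencies in $A_n$. Averaging over $G$ is an orthogonal projection in $L^2(\nu)$. Hence~\eqref{eq:var} gives
\[
\mathcal K_n(\cos\lambda)=4^{-d}|A_n|\,\Phi_{n,\lambda}(1,\dots,1),\qquad\Phi_{n,\lambda}(u):=\frac1{|A_n|}\,Q_{A_n}^\nu\Big(\sum_{s\in G}u_se_{s\lambda}\Big)\;.
\]

Take $\lambda$ with law $\nu/\nu(\T^d)$, and independent variables $u_s$ that are uniform on the unit circle. The field $X=\sum_su_se_{s\lambda}$ is stationary, and its spectral measure is proportional to $\nu$. When the points $s\lambda$ are distinct, averaging $X_{t+h}\overline X_h$ over $h$ shows that $\mu_{\mathcal I}=\sum_s\delta_{s\lambda}$. By Theorem~\ref{theo:main}, for $\Leb$-a.e.\ $\lambda$ we have $\Phi_{n,\lambda}(u)\to2^d/f(\lambda)$ for almost every $u$.

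The functions $\Phi_{n,\lambda}$ belong to a fixed finite dimensional space of trigonometric polynomials in $u$, which contains the constants. In such a space, convergence almost everywhere implies convergence everywhere. Taking $u=(1,\dots,1)$ concludes the proof.
\end{proof}

\subsection{Consistency of the likelihood estimator}\label{sec:pfmle}
We first bound the quadratic form from below, locally uniformly in the parameter.

\begin{lem}\label{lem:local}
Under the assumptions of Theorem~\ref{theo:mle}, let $\theta\in\Theta$ and $c<\int f^*/f_\theta\,\rmd\Leb$. There is a neighborhood $U$ of $\theta$ such that
\[
\liminf_{n\to\infty}\ \inf_{\theta'\in U}\frac{Q_{A_n}^{f_{\theta'}}(X)}{|A_n|}\geq c\qquad\text{a.s.}
\]
\end{lem}
\begin{proof}
Choose a $C^\infty$ function $p:\T^d\to[0,1]$ whose support $K$ avoids $N_\theta$, and a finite union $B'$ of closed boxes in the interior of $B$, such that
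\[
\beta\int_{\{p>0\}}\frac{f^*}{f_\theta}\,\rmd\Leb>c,\qquad\beta:=\frac{\vol(B')}{\vol(B)}\;.
\]
For $\epsilon>0$, take $U$ and $g$ from~\ref{A:env} and put $u=p^2(f_\theta+g)+\epsilon(1+f^*)$. As $\epsilon\to0$, $u\to p^2f_\theta$ in $L^1$. By Fatou's lemma, we can fix $\epsilon$ such that $\beta\int p^2f^*/u\,\rmd\Leb>c$.

Write $p(\lambda)=\sum_hb_h\rme^{-\rmi h\cdot\lambda}$ and $Y_t=\sum_hb_hX_{t-h}$. The field $Y$ is stationary and ergodic, with spectral density $p^2f^*\leq u/\epsilon$. Let $A_n'=nB'\cap\Z^d$. Since $u\geq\epsilon$, Theorem~\ref{theo:main} applies and gives
\begin{equation}\label{eq:Y}
\frac{Q_{A_n'}^u(Y)}{|A_n|}\to\beta\int\frac{p^2f^*}u\,\rmd\Leb>c\qquad\text{a.s.}
\end{equation}

Define $p_n$ and $Y^{(n)}$ by keeping only the terms with $|h|_\infty\leq\sqrt n$. The tail $\epsilon_n=\sum_{|h|_\infty>\sqrt n}|b_h|$ decays faster than any power of $n$. For large $n$ we have $Y^{(n)}_{A_n'}=\Gamma_nX_{A_n}$ for a deterministic matrix $\Gamma_n$, and $|p_n|^2\leq p^2+3\epsilon_n$. With $M=\sup_{\theta'}\int f_{\theta'}\,\rmd\Leb$, we get, for large $n$ and all $\theta'\in U$,
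\[
\Gamma_nT_{A_n}(f_{\theta'})\Gamma_n^*=T_{A_n'}(|p_n|^2f_{\theta'})\leq T_{A_n'}(p^2f_{\theta'})+3\epsilon_nM|A_n'|\,\mathrm{Id}\leq T_{A_n'}(u)\;.
\]
Here the norm of $T_{A_n'}(f_{\theta'})$ was bounded by its trace. Taking $a=\Gamma_n^*a'$ in~\eqref{eq:var}, and then using $T_{A_n'}(u)\geq\epsilon\,\mathrm{Id}$, we obtain
\[
Q_{A_n}^{f_{\theta'}}(X)^{1/2}\geq Q_{A_n'}^u(Y^{(n)})^{1/2}\geq Q_{A_n'}^u(Y)^{1/2}-\epsilon^{-1/2}\big\|Y^{(n)}_{A_n'}-Y_{A_n'}\big\|\;.
\]
The square of the last norm has expectation at most $|A_n'|\epsilon_n^2\int f^*\rmd\Leb$, which is summable. So this norm tends to $0$ a.s., and \eqref{eq:Y} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mle}]
By Theorem~\ref{theo:main} and Lemma~\ref{lem:det}, $\Lambda_n(\theta^*)\to\Lambda(\theta^*)$ a.s. Hence
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\Lambda_n(\hat\theta_n)\leq\Lambda(\theta^*)\qquad\text{a.s.}
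\end{equation}
Let $\theta\neq\theta^*$, so that $\Lambda(\theta)>\Lambda(\theta^*)$. Lemmas~\ref{lem:szego} and~\ref{lem:local} and the lower semicontinuity of $\ell$ provide a neighborhood $U_\theta$ of $\theta$ such that
\[
\liminf_{n\to\infty}\inf_{U_\theta}\Lambda_n>\Lambda(\theta^*)\qquad\text{a.s.}
\]
The complement of any open neighborhood of $\theta^*$ is covered by finitely many sets $U_\theta$. With~\eqref{eq:upper}, this shows that $\hat\theta_n\to\theta^*$ a.s.

Lemma~\ref{lem:local} at $\theta^*$ now gives $\liminf\hat c_n\geq c^*$. Conversely, Lemma~\ref{lem:szego} gives $\ln\hat c_n\leq\Lambda_n(\hat\theta_n)-\ell(\hat\theta_n)$. By~\eqref{eq:upper} and lower semicontinuity, $\limsup\ln\hat c_n\leq\Lambda(\theta^*)-\ell(\theta^*)=\ln c^*$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Szeg\H o's condition is enough for the Gaussian likelihood of a stationary field to converge almost surely. This yields the strong consistency of the likelihood estimator under ergodicity, and the almost everywhere asymptotics of Christoffel functions on the torus and the cube in every dimension.

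Two hypotheses remain. Szeg\H o's condition makes the entropy $h_0-h_\infty$ finite, and we do not know whether it can be relaxed to $f>0$ a.e. The domination $\mu\leq\kappa\nu$ is automatic for a well specified model, but we do not know whether, for a misspecified one, it can be replaced by $\mu\ll\nu$ and $\int w\,\rmd\mu<\infty$. It would also be natural to extend Corollary~\ref{cor:cube} to other convex bodies.

\end{document}
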